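\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title[A volume lower bound for descendant Kashaev invariants]{A volume lower bound for descendant Kashaev invariants of links in three manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every hyperbolic link in every closed oriented three manifold, Kashaev's state sum is shown to grow at least at the rate predicted by the volume conjecture, once its charges may move by a bounded amount in a fixed direction.
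The proof rests on an exact identity which pairs the state sums with exponentially small integrals.
\end{abstract}
\maketitle

\section*{Introduction}

In \cite{Ka94}, R. Kashaev used the cyclic quantum dilogarithm to define a state sum for a link $K$ in a closed oriented three manifold $M$ and an odd integer $N$.
Baseilhac and Benedetti \cite{BB04} proved that, up to a root of unity, it is an invariant $\langle K\rangle_N$ of the pair.
For $M=S^3$ it agrees with the $R$-matrix invariant of \cite{Ka95}, see \cite{BB11}, and hence with the $N$-colored Jones polynomial at $e^{2\pi\ii/N}$ \cite{MM}.
We write $\Vol(K)$ for the hyperbolic volume of $M\setminus K$.

\begin{conjecture}[Kashaev \cite{Ka97}]
If $K\subset S^3$ is hyperbolic, then
$$
\lim_{N\to\infty}\frac{2\pi}{N}\log|\langle K\rangle_N|=\Vol(K).
$$
\end{conjecture}

J. Murakami \cite{Mu17} asked for the same phenomenon in arbitrary three manifolds.
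He built another generalization of Kashaev's invariant from the Hennings invariant, stated a volume conjecture for it, and tested it in lens spaces.
Its relation to the state sum of \cite{Ka94} was left open there.
The present paper works with the state sum.

The published results on these conjectures treat special links.
They include knots with at most seven crossings \cite{Oh16,OY,Oh17}, twist and double twist knots \cite{CZ,Mu25}, and links built from regular ideal octahedra \cite{Co,vdV}.
For related invariants there are results on fundamental shadow links and their fillings \cite{WY,Sh,MWYY} and on the figure-eight knot \cite{BBA}.
The obstacle to a general lower bound is cancellation.
The state sum oscillates, and the saddle point method needs a contour on which the geometric critical point dominates.
Such contours have been found only family by family.

The aim of this paper is a lower bound which holds for all hyperbolic links and needs no such contour.
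Kashaev's sum is defined on a triangulation in which $K$ is a union of edges.
It depends on charges, whose sum is $0$ around an edge of $K$ and $1$ around any other edge.
Given an integer $h_e$ for each edge $e$, we replace these sums by $-h_e$ and $1+h_e$, and denote the result by $\langle K\rangle_N^h$.
Thus $\langle K\rangle^0_N=\langle K\rangle_N$.
Following the terminology of \cite{GZ,GK}, we call these sums \emph{descendants}.

\begin{theorem}\label{main}
Let $K$ be a hyperbolic link in a closed oriented three manifold $M$.
There are a triangulation of $(M,K)$ and a constant $C$ such that, for every odd $N\ge C$,
$$
\max_{0\le h_e\le C}\ \bigl|\langle K\rangle_N^h\bigr|\ \ge\ N^{-C}\exp\Bigl(\frac{N}{2\pi}\Vol(K)\Bigr).
$$
\end{theorem}

The maximum runs over a finite set which does not depend on $N$, and no condition is imposed on the homology of $M$.
The sign condition matters.
The value $h_e=-1$ would give an edge outside $K$ the charge of an edge of the link, and the growth could then be due to a different link.
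Remark \ref{ptolemy} says more about this condition.

\begin{remark}
Theorem \ref{main} falls short of Conjecture 1.
It gives no upper bound, it concerns odd $N$, and it does not show that $h=0$ satisfies the inequality.
A descendant with $h\ne0$ is attached to the triangulation, not to the link alone.
The theorem does reduce the lower bound in Conjecture 1 to a subexponential bound for finitely many ratios $\langle K\rangle_N^h/\langle K\rangle_N$; see Corollary \ref{cor}.
\end{remark}

The proof has three parts.
First, a product of two state sums is written as a sum of quantum trinomial coefficients over discrete angle structures.
This is a root of unity counterpart of the edge formula of Kashaev, Luo and Vartanov \cite{KLV}; compare \cite{Wo}.

Second, an exact identity pairs finitely many descendants with integrals of the reciprocal of the summand.
It is in the spirit of the twisted period relations of \cite{CM} and the quadratic relations of \cite{GZ}.
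The integrals are of the type studied in \cite{AK,KLV}, and an angle structure bounds them from above, much as in \cite{BW,Wo}.
The identity turns this into a lower bound for the descendants.

Third, we need an angle structure which has the full hyperbolic volume, on a triangulation where Kashaev's sum is defined.
A geometric ideal triangulation does not serve, since the sum needs a triangulation of $M$ in which every edge joins two different vertices of $K$.
We construct a suitable one from the Ford spine \cite{EP}, allowing flat tetrahedra as in \cite{PP}.

In Section 1, we recall the state sum and define its descendants.
In Section 2, we prove the formula for a product of two state sums.
In Section 3, we prove the identity and derive a lower bound from any angle structure.
In Section 4, we construct the triangulation.
In Section 5, we prove Theorem \ref{main}.

\section{Kashaev's state sums}

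\subsection{Notations}
Let $N\ge3$ be odd, $\Z_N=\Z/N\Z$, $\xi=e^{\pi\ii/N}$ and $\omega=\xi^2$.
For exponents in $\Z_N$, the fraction $1/2$ is the inverse of $2$, so that $\omega^{1/2}=-\xi$.
We put
$$
[x]=\frac{\sin(\pi x/N)}{\sin(\pi/N)},\qquad [m]!=[1][2]\cdots[m],\qquad
\mathrm L(\theta)=-\int_0^\theta\log|2\sin t|\,dt .
$$
Note that $[N-x]=[x]$.
The letter $C$ denotes constants which do not depend on $N$ and may change from line to line.

\subsection{The state sum}
Triangulations may be singular.
A triangulation $T$ of $(M,K)$ is \emph{distinguished} if every edge has two distinct endpoints and $K$ is a union of edges containing every vertex.
Let $T$ have $V$ vertices, $n$ tetrahedra and edge set $E$.

Order the vertices, and fix real numbers $u_v$ which decrease strictly along this order.
For an edge $e$ with endpoints $v<v'$, put $x_e=(u_v-u_{v'})^{1/N}>0$.
Name the vertices of each tetrahedron $t$ as $0<1<2<3$, and let $\varepsilon_t=\pm1$ according as this order agrees with the orientation of $M$ or not.
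The numbers
$$
x=x_{03}x_{12},\qquad y=x_{01}x_{23},\qquad z=x_{02}x_{13}
$$
satisfy $x^N+y^N=z^N$.
Hence
$$
w(m)=\prod_{j=1}^m\frac{y}{z-x\omega^j}
$$
is a function on $\Z_N$.

A \emph{system} $c$ assigns to each tetrahedron a triple $(c_{01},c_{02},c_{12})$, one entry for each pair of opposite edges.
Its \emph{edge sum} $c(e)$ is the sum of the entries at $e$ over the tetrahedra containing $e$.
For a real system $\theta$, let $\Vol(\theta)$ be the sum of $\mathrm L$ over all entries.
A \emph{charge} is a system with values in $\Z_N$ whose triples have sum $1/2$.

A \emph{state} assigns an element of $\Z_N$ to each face.
Let $\alpha,\beta,\gamma,\delta$ be its values on the faces $012$, $023$, $013$, $123$ of $t$.
The symbol of $t$ is zero unless $\beta=\gamma+\delta$.
If $\beta=\gamma+\delta$ and $\varepsilon_t=1$, it is
\begin{equation}\label{symbol}
\rho_t\,\omega^{\alpha\delta+\alpha^2/2}\,\omega^{c_{12}(\gamma-\alpha-c_{01}/2)}\,w(\gamma-\alpha-c_{01}).
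\end{equation}
If $\varepsilon_t=-1$, it is the complex conjugate of \eqref{symbol} with $\alpha,\beta,\gamma,\delta$ negated.
The state sum is
\begin{equation}\label{sum}
Z(c)=N^{2-V}\prod_{e\not\subset K}x_e^{1-N}\ \sum_{\text{states}}\ \prod_t(\text{symbol of }t).
\end{equation}
This is formula (4.4) of \cite{Ka94}, with the symbols (3.1) and (3.2) there written out.

The constant $\rho_t$ depends neither on the charge nor on the state, and we need only its modulus.
By \cite[(3.4)]{Ka94}, the two symbols with $c_{01}=c_{12}=0$, viewed as matrices, have product $z^{N-1}$ times the identity.
A diagonal entry of this product gives
\begin{equation}\label{rho}
|\rho_t|^2\sum_{m\in\Z_N}w(m)\overline{w(-m)}=z^{N-1}.
\end{equation}

\begin{definition}
For $h\in\Z^E$, the \emph{descendant} $\langle K\rangle_N^h$ is $Z(c)$ for a charge with
$$
c(e)=1+h_e\quad(e\not\subset K),\qquad c(e)=-h_e\quad(e\subset K).
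$$
It is zero if there is no such charge.
\end{definition}

We only use the modulus of $\langle K\rangle^h_N$, and we shall see that it does not depend on the choice of $c$.

\begin{remark}\label{ptolemy}
The recursion $(z-x\omega^m)w(m)=y\,w(m-1)$ gives a linear relation among the three sums obtained by raising the edge sums on one pair of opposite edges of a tetrahedron.
This is a deformed Ptolemy relation, in which $c(e)$ is the exponent of the lambda length of $e$.
One therefore expects a descendant with $h\ge0$ to be an insertion of Wilson lines with bounded colors, as in \cite{AGLR,GY}, and to obey the same volume conjecture as $\langle K\rangle_N$.
We neither prove nor use this interpretation.
\end{remark}

\subsection{The edge lattice}
Let $J$ be the lattice of integer systems whose triples have sum zero.
It carries the unimodular skew form
$$
\Omega(l,l')=\sum_t\varepsilon_t\,(l_{01}l'_{12}-l_{12}l'_{01}).
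$$
For $s\in\Z^E$, put $S_{01}=s_{01}+s_{23}$, $S_{02}=s_{02}+s_{13}$ and $S_{12}=s_{12}+s_{03}$ in each tetrahedron.
Define $\partial s\in J$ by
$$
\bigl((\partial s)_{01},(\partial s)_{02},(\partial s)_{12}\bigr)=\varepsilon_t\,(S_{12}-S_{02},\ S_{01}-S_{12},\ S_{02}-S_{01}).
$$
Expanding the definitions gives
\begin{equation}\label{adjoint}
\Omega(l,\partial s)=-\sum_e s_e\,l(e)\qquad(l\in J).
\end{equation}
Let $\Lambda=\partial\Z^E$.
By \eqref{adjoint}, $\Lambda^\perp$ consists of the elements of $J$ with zero edge sums.

We use the following case of Neumann's theorem \cite[Section 4]{Ne}: since the vertex links are spheres, $\Lambda\subset\Lambda^\perp$ and $\Lambda^\perp/\Lambda\cong H^1(M;\Z/2)$.
Thus $\Lambda$ has rank $n$.
As $N$ is odd, $\Lambda/N\Lambda$ is a subgroup of $J/NJ$ of order $N^n$, equal to its own annihilator.

\section{The product of two state sums}

\subsection{The Gaussian part}
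For functions on $\Z_N$, define the unitary operators
$$
\bigl(W(a,b)\psi\bigr)(m)=\omega^{b(m-a/2)}\psi(m-a).
$$
For a system $l$, let $W(l)=\bigotimes_tW(\varepsilon_tl_{01},l_{12})$, acting on functions on $\Z_N^n$.
Then
\begin{equation}\label{weyl}
W(l)W(l')=\omega^{-\Omega(l,l')/2}\,W(l+l').
\end{equation}
Let $\mathbf w=\bigotimes_t w_t$, where $w_t(m)=w(m)$ if $\varepsilon_t=1$ and $w_t(m)=\overline{w(-m)}$ if $\varepsilon_t=-1$.

Call a state \emph{flat} if $\beta=\gamma+\delta$ in every tetrahedron.
For a flat state, put $m_t=\gamma-\alpha$ and $Q=\sum_t\varepsilon_t(\alpha\delta+\alpha^2/2)$.
For $m\in\Z_N^n$, let $\mathcal G(m)$ be the sum of $\omega^Q$ over the flat states with these values $m_t$, and let $\Gamma(\psi)=\sum_m\mathcal G(m)\psi(m)$.
Then \eqref{sum} reads
\begin{equation}\label{Zgamma}
|Z(c)|=N^{2-V}\prod_{e\not\subset K}x_e^{1-N}\prod_t|\rho_t|\cdot\bigl|\Gamma(W(c)\mathbf w)\bigr|.
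\end{equation}

\begin{lemma}\label{gauss}
We have $\mathcal G(-m)=\mathcal G(m)$, $|\mathcal G(0)|\ge1$, and $\Gamma\circ W(l)=\Gamma$ for $l\in\Lambda$.
\end{lemma}

\begin{proof}
Negating all states gives the first claim.
The number $\mathcal G(0)$ is the Gauss sum of a quadratic form on a group of odd order.
Its squared modulus is the order of the group times the order of the radical, which gives the second claim.

Let $s\in\Z^E$.
On a face with vertices $i<j<k$, put $p_{ijk}=s_{jk}-s_{ik}$ and $r_{ijk}=s_{ij}-s_{jk}$.
Then $p$ is a flat state, with $m_t(p)=\mu_t:=S_{02}-S_{12}$.
Put $\nu_t=S_{02}-S_{01}$.
For a flat state, substituting $\beta=\gamma+\delta$ and $\gamma=\alpha+m_t$ shows that
$$
\alpha(p_{012}+p_{123})+\delta p_{012}
=\nu_tm_t+\bigl(r_{123}\delta-r_{023}\beta+r_{013}\gamma-r_{012}\alpha\bigr).
$$
Multiply by $\varepsilon_t$ and sum over $t$.
The terms in parentheses cancel in pairs, because $M$ is closed and oriented.
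The left side becomes the bilinear form of $Q$, evaluated on the state and on $p$.
So adding $p$ to the state changes $Q$ by $\sum_t\varepsilon_t\nu_t(m_t+\mu_t/2)$, and
$$
\mathcal G(m+\mu)=\omega^{\sum_t\varepsilon_t\nu_t(m_t+\mu_t/2)}\,\mathcal G(m).
$$
Since $W(\partial s)=\bigotimes_tW(-\mu_t,\varepsilon_t\nu_t)$, this says that $\Gamma\circ W(\partial s)=\Gamma$.
\end{proof}

Two charges with the same edge sums differ by an element of $\Lambda/N\Lambda$.
By Lemma \ref{gauss} and \eqref{weyl}, they give the same $|Z(c)|$.

\subsection{The weight of a tetrahedron}
Let $(i,j,k)$ be a triple in $\Z_N$ with sum $-1$, and represent its entries by integers between $0$ and $N-1$.
If $i+j+k=N-1$, put
$$
\wt(i,j,k)=(-1)^{ik}\,y^iz^jx^k\,\frac{[N-1]!}{[i]!\,[j]!\,[k]!}.
$$
Otherwise put $\wt(i,j,k)=0$.

\begin{lemma}\label{one}
We have
$$
|\rho_t|^2\sum_{m\in\Z_N}\bigl(W(-i,-k)w\bigr)(m)\,\overline{w(-m)}=\wt(i,j,k).
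$$
\end{lemma}

\begin{proof}
Let $a=N-i$, so that $1\le a\le N$.
From $\overline{w(-m)}=\prod_{r=0}^{m-1}(z-x\omega^r)/y$ we get
$$
w(m-a)\overline{w(-m)}=y^{-a}(z-x)\prod_{r=1}^{a-1}(z-x\omega^{m-r}).
$$
Multiply by $\omega^{-k(m-a/2)}$ and sum over $m$.
This extracts the coefficient of $\omega^{km}$, which vanishes unless $k\le a-1$, that is, unless $i+j+k=N-1$.
In that case the $q$-binomial theorem gives
$$
Ny^{-a}(z-x)\,z^j(-x)^k\,\xi^{-ka}\,\omega^{ka/2}\,\frac{[a-1]!}{[j]!\,[k]!}.
$$
Here $\xi^{-ka}\omega^{ka/2}=(-1)^{ka}$, $(-1)^{k+ka}=(-1)^{ik}$, and $[a-1]!=[N-1]!/[i]!$.
So the sum is $Ny^{-N}(z-x)\wt(i,j,k)$.
The case $i=k=0$ and \eqref{rho} give $|\rho_t|^2Ny^{-N}(z-x)=1$.
\end{proof}

For a system $A$ whose triples have sum $-1$ modulo $N$, let $\wt(A)=\prod_t\wt(A_{01},A_{02},A_{12})$.

\begin{proposition}\label{product}
There is a number $\kappa\ge N^{4-2V-n}$ such that, for all charges $c$ and $c'$,
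$$
|Z(c)Z(c')|=\kappa\prod_{e\not\subset K}x_e^{2-2N}\cdot
\Bigl|\sum_{l\in\Lambda/N\Lambda}\omega^{\Omega(c'-c,\,l)/2}\,\wt(l-c-c')\Bigr|.
$$
\end{proposition}

\begin{proof}
By \eqref{weyl}, the operator $\Pi=N^{-n}\sum_{l\in\Lambda/N\Lambda}W(l)$ is an orthogonal projection.
Its trace is $1$, and $\Gamma\circ\Pi=\Gamma$ by Lemma \ref{gauss}.
So its image is spanned by $\overline{\mathcal G}$.
Let $(\ ,\ )$ be the standard Hermitian product, and let $R\psi(m)=\psi(-m)$.
Since $\Gamma\circ R=\Gamma$, we obtain
$$
\Gamma(\psi)\overline{\Gamma(\psi')}=\|\mathcal G\|^2\,(\Pi\psi,R\psi').
$$
Take $\psi=W(c)\mathbf w$ and $\psi'=W(c')\mathbf w$.
Using $RW(c')=W(-c')R$ and \eqref{weyl}, we find
$$
(W(-l)\psi,R\psi')=\omega^{\Omega(c,c')/2+\Omega(c'-c,\,l)/2}\,\bigl(W(c+c'-l)\mathbf w,R\mathbf w\bigr).
$$
The last inner product has one factor for each tetrahedron.
This factor is the sum in Lemma \ref{one} if $\varepsilon_t=1$, and its complex conjugate if $\varepsilon_t=-1$.
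That sum is real, so \eqref{Zgamma} gives the formula with $\kappa=N^{4-2V-n}\|\mathcal G\|^2$.
\end{proof}

\begin{example}
Glue two tetrahedra along their boundaries, and let $K\subset S^3$ be the trivial knot through $0,1,2,3$.
Then $\|\mathcal G\|^2=N^5$ and $\kappa=1/N$.
For $h=0$ the sum is $z^{2N-2}+(N-1)z^{N-2}(x^N+y^N)=Nz^{2N-2}$.
Hence $|\langle K\rangle_N|=1$, as it should be.
\end{example}

\subsection{Difference equations}
For arbitrary integers with $i+j+k=N-1$, put
$$
f(i,j,k)=(-1)^{ik}y^{-i}z^{-j}x^{-k}\wt(i,j,k).
$$
If $i,j,k\ge0$, this is the positive number $[N-1]!/([i]![j]![k]!)$.

Call an integer system $A$ \emph{admissible} if its triples have sum $N-1$ and all its edge sums are even.
Fix a basis $\lambda_1,\dots,\lambda_n$ of $\Lambda$, and write $l(s)=\sum_js_j\lambda_j$.
For admissible $A$ and $s\in\Z^n$, let $F(s)$ be the product of the values of $f$ on the triples of $A+l(s)$.

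\begin{lemma}\label{diff}
For all integers with $i+j+k=N-1$,
\begin{equation}\label{frel}
[i+1]\,f(i+1,j-1,k)=[j]\,f(i,j,k)=[k+1]\,f(i,j-1,k+1).
\end{equation}
Moreover $\wt(A+l(s))=\pm F(s)\prod_ex_e^{A(e)}$, with a sign independent of $s$.
In particular, $F$ is a function on $\Z_N^n$.
\end{lemma}

\begin{proof}
The first equation is equivalent to
$$
z\,[i+1]\wt(i+1,j-1,k)=(-1)^k\,y\,[j]\wt(i,j,k).
$$
This is unaffected by moving $N$ from $j$ to $i$ or to $k$, so we may assume $0\le i,k\le N-1$.
If $j\ge1$, it follows from the definition of $\wt$.
If $j\le0$, both sides vanish.
The second equation is symmetric to the first.

Elements of $\Lambda$ have zero edge sums.
So for the last claim it suffices to show that the parity of $\sum_t(A_{01}+l_{01})(A_{12}+l_{12})$ is independent of $l\in\Lambda$.
Write $l=\partial s$ with $s\in\Z^E$, and work modulo $2$.
The triples of $A$ have even sum, so \eqref{adjoint} shows that the cross terms add up to $\sum_es_eA(e)\equiv0$.
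In each tetrahedron,
$$
l_{01}l_{12}\equiv S_{02}+S_{01}S_{02}+S_{01}S_{12}+S_{02}S_{12}
\equiv\sum_{i<j<k}\bigl(s_{ik}+s_{ij}s_{jk}+s_{ij}s_{ik}+s_{jk}s_{ik}\bigr).
$$
Each face belongs to two tetrahedra, so these terms also add up to zero.
\end{proof}

Join $0$ to $\lambda_j$ by steps $\pm(1,-1,0)$ and $\pm(0,-1,1)$ in single tetrahedra, and compose the relations \eqref{frel}.
With $e_j$ the standard basis of $\Z^n$, we get
\begin{equation}\label{Frel}
P_j(s)\,F(s+e_j)=Q_j(s)\,F(s)\qquad(s\in\Z^n).
\end{equation}
Here $P_j$ and $Q_j$ are products of equally many factors $[A_\nu+l_\nu(s)+m]$, where $\nu$ denotes an entry of a system and the integers $m$ do not depend on $N$ or $A$.
Formally, $Q_j/P_j$ is the quotient of factorials $\prod_\nu[A_\nu+l_\nu]!/[A_\nu+l_\nu+\lambda_{j,\nu}]!$.

Each factor is $\xi^{-l_\nu(s)}$ times a polynomial in $\omega^{l_\nu(s)}$.
Also $\sum_\nu\lambda_{j,\nu}l_\nu\equiv\Omega(\lambda_j,l)\equiv0$ modulo $2$ for $l\in\Lambda$.
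Hence we may multiply $P_j$ and $Q_j$ by a common factor so that both become Laurent polynomials in
$$
X_i=\omega^{s_i}=e^{2\pi\ii s_i/N},\qquad \xi,\qquad \xi^{A_\nu},
$$
with integer coefficients independent of $N$ and $A$.
We do so from now on.

\section{A reciprocity identity}

\subsection{The reciprocal of the summand}
Let $\mathcal T$ be the set of complex triples with sum $N-1$ and positive real parts.
We write $|\cdot|$ for the maximum norm.

\begin{lemma}\label{dual}
There is a holomorphic function $g$ on $\mathcal T$, positive at real points, such that
\begin{equation}\label{grel}
\frac{g(i+1,j-1,k)}{g(i,j,k)}=\frac{[i+1]}{[j]},\qquad
\frac{g(i,j-1,k+1)}{g(i,j,k)}=\frac{[k+1]}{[j]}.
\end{equation}
Given $B,r>0$, there is a constant $C$, independent of $N$, with the following property.
If $p\in\mathcal T$ is an integer triple with entries at least $C$, and $p'\in\mathcal T$ satisfies $|\re p'-p|\le r$, then
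\begin{equation}\label{decay}
|g(p')|\le N^C\,e^{-B|\im p'|/N}\,g(p).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_{\mathsf b}$ be Faddeev's quantum dilogarithm \cite{Fa,AK}, with $\mathsf b=N^{-1/2}$, and let $\varphi(u)=\Phi_{\mathsf b}(u/2\pi\mathsf b)$.
This function is holomorphic and nonzero for $|\im u|<\pi(1+1/N)$, and
$$
\varphi(u-\pi\ii/N)=(1+e^u)\,\varphi(u+\pi\ii/N),\qquad \overline{\varphi(u)}\,\varphi(\bar u)=1.
$$
It tends to $1$ as $\re u\to-\infty$, and is asymptotic to a constant multiple of $e^{\ii Nu^2/4\pi}$ as $\re u\to+\infty$.
For $0<\re a<\re b<N+1$, put
$$
E_b(u)=\frac{\varphi(u+\pi\ii\, b/N)}{\varphi(u-\pi\ii\, b/N)},\qquad I(a,b)=\int_{\R}e^{au}E_b(u)\,du .
$$
The integral converges, since $E_b(u)\sim e^{-bu}$ as $u\to+\infty$.

We have $E_b(u\pm\pi\ii/N)=(1+\xi^{\mp b}e^u)E_{b+1}(u)$.
For $\re b<N$, shifting the contour gives
$$
\xi^{\mp a}I(a,b)=I(a,b+1)+\xi^{\mp b}I(a+1,b+1).
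$$
Solving these two equations, we find
$$
[b]\,I(a+1,b+1)=[a]\,I(a,b),\qquad [b]\,I(a,b+1)=[b-a]\,I(a,b).
$$
Therefore $g(i,j,k)=[k]\,I(i+1,i+j+2)$ satisfies \eqref{grel}.

For real $b$ and $u$, we have $E_b(u)=|\varphi(u+\pi\ii\, b/N)|^2>0$.
For complex $b$, with $b_0=\re b$ and $\tau=\pi\im b/N$, we have
$$
|E_b(u)|=E_{b_0}(u-\tau)^{1/2}E_{b_0}(u+\tau)^{1/2}.
$$
The Cauchy--Schwarz inequality now gives $|I(a,b)|\le I(\re a,\re b)$.
By the three lines theorem, $\log I$ is then convex on real points.

For $1\le\re x\le N-1$,
\begin{equation}\label{sine}
\tfrac12e^{\pi|\im x|/N}\le|[x]|\le Ne^{\pi|\im x|/N}.
\end{equation}
So \eqref{grel} shows that the values of $g$ at integer triples within a bounded distance of $p$ are at most $N^Cg(p)$.
Together with the convexity, this gives $|g(p')|\le N^Ce^{\pi|\im p'|/N}g(p)$ whenever $\re p'-p$ is bounded and the entries of $p$ are large enough.

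It remains to gain the decay.
The relations \eqref{grel} are symmetric in the three coordinates, so we may assume that the first coordinate of $\im p'$ has the largest modulus and the second the smallest.
As the three coordinates have sum zero, these two moduli differ by at least $|\im p'|/2$.
Applying \eqref{grel} and \eqref{sine} $D$ times, we get
$$
|g(p')|\le(2N)^De^{-\pi D|\im p'|/2N}\,\bigl|g(p'+(D,-D,0))\bigr|.
$$
Taking $D$ with $\pi(D/2-1)\ge B$ proves \eqref{decay}.
\end{proof}

For complex $s$, let $G(s)$ be the product of the values of $g$ on the triples of $A+l(s)$.
By \eqref{grel},
\begin{equation}\label{Grel}
Q_j(s)\,G(s+e_j)=P_j(s)\,G(s).
\end{equation}

\subsection{The identity}
For $a\in\Z^n$, put $\widehat F(a)=\sum_{s\in\Z_N^n}F(s)\,\omega^{a\cdot s}$.
The next proposition says that the Fourier coefficients near zero cannot all be much smaller than a single term.

\begin{proposition}\label{recip}
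There is a constant $C$, depending only on $T$ and the basis of $\Lambda$, such that
$$
\max_{|a|\le C}|\widehat F(a)|\ge N^{-C}F(0)
$$
for every odd $N$ and every admissible $A$ whose entries are at least $C$.
\end{proposition}

\begin{proof}
\emph{Step 1. An algebraic construction, independent of $N$ and $A$.}
Regard $\xi$ and the $\xi^{A_\nu}$ as indeterminates, and let $\mathsf k$ be the ring of integral Laurent polynomials in them.
Let $\mathcal O=\mathsf k[X_1^{\pm1},\dots,X_n^{\pm1}]$.
The group $\Z^n$ acts on $\mathcal O$, its generator $\tau_j$ multiplying $X_j$ by $\xi^2$.
Let $\mathcal O'$ be obtained from $\mathcal O$ by inverting all translates of the $P_j$ and $Q_j$.

Let $\mathcal M$ be the module over $\mathcal O\rtimes\Z^n$ with one generator $\mathbf f$ and relations $P_j\tau_j\mathbf f=Q_j\mathbf f$.
Let $\mathcal N=\mathcal O'\mathbf g$ be free of rank one over $\mathcal O'$, with $\tau_j\mathbf g=(P_j/Q_j)\mathbf g$.
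The $\tau_j$ commute on $\mathcal N$, because the $Q_j/P_j$ are quotients of the same product of factorials.

Give $\mathcal P=\mathcal M\otimes_{\mathsf k}\mathcal N$ the diagonal action of $\Z^n$.
Write $X_i$ and $X'_i$ for the variables acting on the two factors.
The operators $D_i=1-X_i/X_i'$ commute with $\Z^n$.
Put
$$
\mathcal P_r=\mathcal P/(D_{r+1},\dots,D_n)\mathcal P\qquad(0\le r\le n).
$$
The elements $X'_i-X_i$ form a regular sequence on $\mathcal M[X_1'^{\pm1},\dots,X_n'^{\pm1}]$, and $\mathcal P$ is a localization of this module.
Hence we have exact sequences
$$
0\longrightarrow\mathcal P_r\overset{D_r}{\longrightarrow}\mathcal P_r\longrightarrow\mathcal P_{r-1}\longrightarrow0 .
$$
In $\mathcal P_0=\mathcal M\otimes_{\mathcal O}\mathcal N$, the element $\eta^0=\mathbf f\otimes\mathbf g$ is fixed by every $\tau_j$.

Consider the Koszul complex of the operators $\tau_j-1$.
An $r$-cochain has components $\eta_I$ indexed by the subsets $I\subset\{1,\dots,n\}$ of size $r$, and $(d\eta)_I=\sum_{j\in I}\pm(\tau_j-1)\eta_{I\setminus\{j\}}$.
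Starting from $\eta^0$, we construct an $r$-cocycle $\eta^r$ with values in $\mathcal P_r$ for each $r$.
Namely, lift $\eta^{r-1}$ to a cochain $\tilde\eta^{r-1}$ with values in $\mathcal P_r$, and define $\eta^r$ by $d\tilde\eta^{r-1}=D_r\eta^r$.
It is a cocycle because $D_r$ is injective.

Let $H_r=\eta^r_{\{1,\dots,r\}}$.
Then $H_0=\mathbf f\otimes\mathbf g$, and in $\mathcal P_r$ we have
\begin{equation}\label{step}
D_rH_r=\pm(\tau_r-1)\widetilde H_{r-1}+\sum_{j<r}(\tau_j-1)H_{r,j},
\end{equation}
where $\widetilde H_{r-1}$ is a lift of $H_{r-1}$ and $H_{r,j}\in\mathcal P_r$.

\emph{Step 2. Evaluation.}
Give $\xi$ and $\xi^{A_\nu}$ their values.
Replace $\mathbf f$ by $F(s)$, $\mathbf g$ by $G(s')$, $X_i$ by $\omega^{s_i}$ and $X_i'$ by $\omega^{s'_i}$, and let $\tau_j$ add $e_j$ to both $s$ and $s'$.
This respects the relations, by \eqref{Frel} and \eqref{Grel}.

Only finitely many elements of $\mathcal O'$ occur in \eqref{step} and in the verification of these identities.
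Up to monomials, their denominators are products of factors $[A_\nu+l_\nu(s')+m]$ with $m$ bounded.
Suppose that the entries of $A$ are large enough.
By \eqref{sine}, these finitely many functions are then holomorphic for $|\re s'|\le2$, and bounded there by $N^Ce^{B_0|\im s'|/N}$ with $B_0$ independent of $N$ and $A$.
The map $l$ is injective on $\R^n$.
So Lemma \ref{dual} allows us to assume that, in the same region,
\begin{equation}\label{Gbound}
|G(s')|\le N^Ce^{-(B_0+1)|\im s'|/N}G(0).
\end{equation}
This justifies the integrals and contour shifts below.

An element $H$ of $\mathcal P_r$ occurring in \eqref{step} becomes a function on the set where $s_i=s_i'=0$ for $i>r$.
On this set define
$$
\Psi_r(H)=\sum_{s_1,\dots,s_r\in\Z_N}\ \int_{\re s_1'=\dots=\re s'_r=-1/2}H(s,s')\,ds_1'\cdots ds_r'.
$$
Divide \eqref{step} by $D_r=1-\omega^{s_r-s'_r}$, which does not vanish on the contour, and apply $\Psi_r$.

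For $j<r$, the operator $\tau_j$ permutes the terms of the sum and moves the $j$-th contour across a strip without poles.
So the terms with $j<r$ contribute zero.
The operator $\tau_r$ moves the $r$-th contour from $\re s_r'=-1/2$ to $\re s_r'=1/2$.
In this strip $1/D_r$ has a pole only if $s_r=0$ in $\Z_N$.
The pole is at $s'_r=0$, with residue $N/2\pi\ii$.
Hence $\Psi_r(H_r)=\pm N\,\Psi_{r-1}(H_{r-1})$, and by induction
\begin{equation}\label{identity}
\Psi_n(H_n)=\pm N^nF(0)\,G(0).
\end{equation}

\emph{Step 3. The estimate.}
The element $H_n$ is a fixed finite sum of terms $X^a\tau^b\mathbf f\otimes R\,\mathbf g$, with $a,b\in\Z^n$ and $R\in\mathcal O'$.
The value of $\Psi_n$ on such a term is
$$
\omega^{-a\cdot b}\,\widehat F(a)\int R(s')\,G(s')\,ds'.
$$
By \eqref{Gbound}, the integral has modulus at most $N^CG(0)$.
Dividing \eqref{identity} by $G(0)>0$ proves the proposition.
\end{proof}

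\subsection{A lower bound from an angle structure}
The following holds on any distinguished triangulation and for arbitrary cone angles at the edges.

\begin{theorem}\label{angle}
Let $T$ be a distinguished triangulation of $(M,K)$.
There is a constant $C$ with the following property.
For every odd $N$ and every admissible $A$ with entries at least $C$, there is a charge $c$ such that
$$
c(e)\equiv-\tfrac12A(e)+d_e\pmod N,\qquad d_e\in\Z,\quad|d_e|\le C,
$$
and
$$
|Z(c)|\ge N^{-C}\exp\Bigl(\frac N{2\pi}\Vol\Bigl(\frac{\pi A}{N-1}\Bigr)\Bigr).
$$
\end{theorem}

\begin{proof}
Comparing a sum with an integral gives, uniformly for $0\le m\le N-1$,
$$
\log\prod_{r=1}^m2\sin\frac{\pi r}N=-\frac N\pi\,\mathrm L\Bigl(\frac{\pi m}{N-1}\Bigr)+O(\log N).
$$
Hence $\log F(0)=\frac N\pi\Vol(\pi A/(N-1))+O(\log N)$.

Let $a$ attain the maximum in Proposition \ref{recip}.
The lattice $\Lambda$ has index a power of $2$ in a direct summand of $J$.
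So there is $d\in J\otimes\Z[1/2]$ with $\Omega(d,l(s))=a\cdot s$ for all $s$.
By \eqref{adjoint}, the edge sums $d(e)$ are integers determined by $a$, so they are bounded.

Reduce modulo $N$, and put $c=-A/2-d$ and $c'=-A/2+d$.
These are charges.
By Proposition \ref{product} and Lemma \ref{diff},
$$
|Z(c)Z(c')|=\kappa\prod_{e\not\subset K}x_e^{2-2N}\prod_ex_e^{A(e)}\cdot|\widehat F(a)|.
$$
The powers of the $x_e$ are bounded below, because $x_e^N$ is constant and $A(e)=O(N)$.
So $|Z(c)Z(c')|\ge N^{-C}F(0)$, and one of $c$, $c'$ has the required properties.
\end{proof}

\section{Triangulations which carry the hyperbolic volume}

In this section we prove the following.

\begin{theorem}\label{tri}
Let $K$ be a hyperbolic link in $M$.
There are a distinguished triangulation $T$ of $(M,K)$, a real system $\theta$ and an element $v\in J$ with the following properties.
\begin{enumerate}
\item The entries of $\theta$ are nonnegative and its triples have sum $\pi$.
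Moreover $\theta(e)=2\pi$ for $e\not\subset K$, and $\theta(e)=0$ for $e\subset K$.
\item $\Vol(\theta)=\Vol(K)$.
\item The entry of $v$ is positive wherever the entry of $\theta$ is zero, and $v(e)<0$ for $e\not\subset K$.
\end{enumerate}
\end{theorem}

We construct the spine dual to $T$.
It is a perturbed Ford spine of $M\setminus K$, together with many meridian discs.

\subsection{A perturbed Ford spine}
Let $\Sigma$ be the union of the Euclidean tori bounding disjoint horoball neighborhoods of the cusps.
For a parabolic fixed point $p$, let $b_p$ be the signed distance from the horoball at $p$.
Let $\pi_p\colon\mathbf H^3\to\Sigma$ be the projection along the geodesics from $p$.
For a smooth function $\chi$ on $\Sigma$, put $d_p=b_p+\chi\circ\pi_p$.
Let $P\subset M\setminus K$ be the image of the set where $\min_pd_p$ is attained at least twice.
For $\chi=0$, this is the Ford spine.

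We take $\chi$ small in the $C^1$ norm.
Then any set of points $p$ which attain the minimum together also does so somewhere for $\chi=0$.
Up to deck transformations, there are finitely many such sets.
Each geodesic coming from a cusp meets $P$ in a first point, and this defines a locally injective map $r\colon\Sigma\to P$.
Cutting $M$ along $P$ gives solid tori with boundary $\Sigma$, whose cores form $K$.

If $d_p$ and $d_{p'}$ both attain the minimum at a point, its images under $\pi_p$ and $\pi_{p'}$ are different, because the deck group acts freely.
Thus the jets of a function on $\Sigma$ can be varied independently on the different sheets of $r$.
We choose $\chi$ generic, so that all ties are transverse.
Then $P$ is a simple polyhedron.
The map $r$ has two sheets over a face, three over a triple line and four over a vertex.

Place $p$ at $\infty$ in the upper half space.
For $\chi=0$, the set $d_p=d_{p'}$ is a hemisphere centered at $p'$, and the faces around $p$ project to a power diagram in the plane.
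The side between the regions of $p'$ and $p''$ is straight, with normal $p''-p'$ pointing out of the region of $p'$.
The two projections of a face differ by a Euclidean isometry, induced by the reflection in the hemisphere.
For small $\chi$ these statements hold up to a small $C^1$ error.
The direction perpendicular to $p''-p'$ is called the \emph{model direction} of the triple line.

\subsection{Meridian discs}
Let $\sigma\colon\Sigma\to K$ be a generic smooth map, $C^1$-close to an affine projection whose fibers are geodesic meridians.
The meridian direction is the \emph{model direction} of the level curves of $\sigma$.
The sheets of $r$ give two functions $\sigma_1,\sigma_2$ on each face, three on each triple line and four at each vertex.
By general position we may assume the following.
\begin{itemize}
\item[(a)] On each closed face, $(\sigma_1,\sigma_2)$ is finite to one, and is a local diffeomorphism away from finitely many curves.
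\item[(b)] On each triple line, the $\sigma_i$ are Morse functions.
They have no critical point at an end, and no two have a common critical point.
\item[(c)] The four values at a vertex are distinct, and the three values at a point of a triple line are not all equal.
\item[(d)] Let $\Delta\subset P$ be the set where two of the $\sigma_i$ agree.
Let $S$ be the union of the closed triple lines and the curves in (a).
Then each level curve of $\sigma$ meets $r^{-1}(\Delta\cup S)$ in a finite set.
\end{itemize}

Cutting along level curves alone would produce loop edges near $\Delta$.
We avoid them by a parity device.
Number the two sides of each face, and let $\Delta_1,\Delta_2\subset\Sigma$ be the lifts of $\Delta$ to the first and the second sides.
By (c), they are disjoint compact sets, and $r$ is injective on each of them.
Choose disjoint neighborhoods $U_1,U_2$ of them on each of which $r$ is injective.

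On each level curve, cover the points of $\Delta_1$ by finitely many disjoint short arcs in $U_1$, called \emph{odd arcs}.
By (d) and compactness, we can arrange that the odd arcs cover a neighborhood of $\Delta_1$, and that their ends stay in a compact set disjoint from $r^{-1}(\Delta\cup S)$.
Shrink $U_2$ so that $r(U_2)$ stays away from the images of these ends.
Then choose \emph{even arcs} in $U_2$ for $\Delta_2$ in the same way.

Divide each component of $K$ at generic points into an even number of very short intervals, numbered consecutively.
The level curves over the division points cut $\Sigma$ into strips.
They bound disjoint meridian discs, which cut the solid tori into balls.

For each odd strip and each odd arc on its middle level curve, press the two adjacent discs together over a thin half-disc along that arc.
Do the same for the even strips and the even arcs.
On $\Sigma$, the two boundary curves of the strip then merge along the arc, and separate tangentially at its ends.
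We call these ends \emph{switches}.
Each half-disc becomes a new face, called a \emph{patch}.
The rest of each meridian disc is a \emph{meridian face}.
The curves in which patches and meridian faces meet $\Sigma$ are called \emph{tracks}.
If the intervals are short enough, the tracks are $C^1$-close to level curves, and are level curves outside small neighborhoods of the switches.

Let $P'$ be the union of $P$, the patches and the meridian faces.
It is a simple polyhedron whose complement is a union of balls.
The tracks cut the faces of $P$ into \emph{cells}.
The vertices of $P'$ have four types:
\begin{itemize}
\item[I.] a vertex of $P$;
\item[II.] a crossing of a track with a triple line of $P$;
\item[III.] a crossing of two tracks from opposite sides of a face of $P$;
\item[IV.] a switch.
\end{itemize}

The two sides of each face of $P'$ lie in different balls.
This is clear for patches and meridian faces, and for cells where $\sigma_1$ and $\sigma_2$ are several intervals apart.
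The remaining cells are near $\Delta$.
There the first side meets only even balls and the second side meets only odd balls.

\subsection{The angles}
Project a lift of a cell to the plane from one of its two sides.
The tangent to each of its boundary arcs differs from a model direction by less than a number $\eta$, which we may take as small as we like.
At each corner the exterior angle lies in $[0,\pi]$.
Replacing the tangents by the model directions defines the \emph{model angle}, which does not depend on the side used for projection.
Modulo $2\pi$, the model angles belong to a finite set independent of the perturbations.
So for small $\eta$ they also lie in $[0,\pi]$.

Along a boundary component of the cell, the tangent always stays within $\eta$ of the model direction.
Hence its total turning is the sum of the model angles, and is nonnegative.
An inner boundary component would have turning $-2\pi$.
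Thus every cell is a disc, and its model angles have sum $2\pi$.
The same argument applies to the faces of $P$.

No edge of $P$ or $P'$ is a circle, since the triple lines are nearly straight and every track meets them.
Therefore $P$ is dual to an ideal triangulation of $M\setminus K$, and $P'$ is dual to a triangulation $T$ of $M$.
The edges dual to the meridian faces form $K$, and $T$ is distinguished.

Give each corner of a cell its model angle, and give the angle $0$ where its boundary passes straight through a vertex.
Give a patch the angle $\pi$ at its two switches.
All other angles of patches and meridian faces are $0$.
The edge sums are then as in (1).
It remains to examine the six angles at each vertex.

At a vertex of type I, let $p_0,\dots,p_3$ be the four cusps, and put $p_0=\infty$.
The model angle of the region of $p_1$ is the angle between the normals $p_2-p_1$ and $p_3-p_1$.
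So the six angles are the dihedral angles of the ideal tetrahedron $p_0p_1p_2p_3$.
If this tetrahedron is not flat, the three regions have the same cyclic order as $p_1,p_2,p_3$, so it is positively oriented.

At a vertex of type II or III, four cells form quadrants, with angles $\beta,\pi-\beta,\beta,\pi-\beta$ for some $\beta\in[0,\pi]$.
The other two faces are opposite to each other and have angle $0$.
For type II, one of these two is a cell, which we call the \emph{straight cell} at the vertex.

At a switch, the patch is opposite to the cell between the two branches, and both have angle $\pi$.
Each of the two outer cells is opposite to a meridian face, and these four angles are $0$.

In every case opposite angles are equal and the triple has sum $\pi$.
This defines $\theta$ and proves (1).
Vertices of types II, III and IV have a zero angle, so they contribute no volume.
The signed volumes of the straightened tetrahedra of an ideal triangulation add up to the hyperbolic volume.
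This proves (2).

\subsection{Deforming the angles}
We first record a property of the cells.
\begin{itemize}
\item[$(*)$] A cell has at most four corners of type II.
If it has a corner of type I, it has only one, and at most two corners of type II.
\end{itemize}
Indeed, by (a) the diameters of the cells tend to zero with the length of the intervals.
A cell meeting a triple line is far from the switches, so it is a component of a set where $\sigma_1$ and $\sigma_2$ lie in given intervals.
By (b), near a corner of a face such a set meets each of the two sides in an interval.
Near any other boundary point, it meets the boundary in at most two intervals.
This proves $(*)$.

The conditions in (3) are open and homogeneous, so it suffices to satisfy them in $J\otimes\R$.
Suppose that this is impossible.
By Gordan's theorem of the alternative, there is a nonzero function $y\ge0$ on the faces of $P'$, vanishing on the meridian faces, with the following property.
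At each vertex $t$, add the values of $y$ over each of the three pairs of opposite faces, and let $m_t$ be the least of the three sums.
Then \emph{every pair with positive angle has sum $m_t$}.
Multiplying these sums by the angles and using (1), we obtain
\begin{equation}\label{balance}
2\sum_{\text{faces}}y=\sum_tm_t .
\end{equation}
We show that $y=0$, which is a contradiction.

Consider a switch of an odd arc.
By the choice of the arcs, the tracks on the opposite side of the face near this switch belong to meridian faces, and they are transverse to the two branches.
The first of them beyond the switch crosses both branches, at two vertices of type III where $m_t=0$.
At these vertices the two outer cells have angles $\beta$ and $\pi-\beta$, and one of these is positive.
So $y$ vanishes on one outer cell, and therefore $m_t=0$ at the switch.
The patch has angle $\pi$ there, so $y$ vanishes on it.

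Near a switch of an even arc, the tracks on the opposite side belong to meridian faces or to odd patches.
So the same argument applies.
Thus $y$ vanishes on all patches, and $m_t=0$ at all vertices of types III and IV.

At a vertex of type I, $m_t$ is at most one third of the sum of $y$ over the six cells.
At a vertex of type II, $m_t$ is at most one half of the sum over the four quadrants.
By $(*)$, these bounds give $\sum_tm_t\le2\sum y$.
Equality holds by \eqref{balance}, which has two consequences.

First, a cell with $y>0$ has four corners of type II and none of type I.
Second, at a vertex of type II both pairs of quadrants have sum $m_t$.
As $m_t$ is at most the value of $y$ on the straight cell, that value is at least the value on each quadrant.

Suppose now that some cell has $y>0$.
Take one of its corners of type II, and choose a direction along the triple line through this corner.
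The straight cell there has $y>0$.
Follow its side in the chosen direction to its next corner, which must be of type II.
The straight cell at that corner again has $y>0$.
We can repeat this indefinitely, always advancing along the same triple line.
This is impossible, since the line contains finitely many vertices and ends at a vertex of type I.
Hence $y=0$, and Theorem \ref{tri} is proved. \qed

\section{Volume conjecture for the descendants}

\subsection{Proof of Theorem \ref{main}}
Take $T$, $\theta$ and $v$ from Theorem \ref{tri}, and let $C_0$ be the constant of Theorem \ref{angle}.
All entries of $\theta$ at an edge of $K$ vanish, so $v(e)\ge1$ for $e\subset K$.
For the other edges, $v(e)\le-1$.

By \cite{BB04}, every distinguished triangulation has an integral charge.
This is an integer system $c^0$ whose triples have sum $1$, with $c^0(e)=0$ for $e\subset K$ and $c^0(e)=2$ otherwise.
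The system $\theta/\pi-c^0$ has zero triple sums and zero edge sums, so it lies in $\Lambda\otimes\R$.
Choose $\lambda(N)\in\Lambda$ within a bounded distance of $(N-1)(\theta/\pi-c^0)$.
For a positive integer $D$, put
$$
A=(N-1)c^0+\lambda(N)+2Dv=\frac{N-1}{\pi}\,\theta+2Dv+O(1),
$$
where the error is bounded independently of $N$ and $D$.
This system is admissible, with
$$
A(e)=2(N-1)+2Dv(e)\quad(e\not\subset K),\qquad A(e)=2Dv(e)\quad(e\subset K).
$$

Fix $D\ge C_0$ so large that $A$ is at least $C_0$ at the entries where $\theta$ vanishes.
For large $N$ the other entries are at least $C_0$ as well.
Theorem \ref{angle} then gives a charge $c$ with
$$
c(e)\equiv1+D|v(e)|+d_e\quad(e\not\subset K),\qquad c(e)\equiv-Dv(e)+d_e\quad(e\subset K),
$$
where $|d_e|\le C_0$.
Thus $|Z(c)|=|\langle K\rangle_N^h|$ for some $h$ with $0\le h_e\le C$.

The function $\mathrm L$ changes by $O(\log N/N)$ when its argument changes by $O(1/N)$.
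So $\Vol(\pi A/(N-1))=\Vol(K)+O(\log N/N)$, and the inequality of Theorem \ref{angle} is the one claimed. \qed

\subsection{Consequences}
Only finitely many descendants occur in Theorem \ref{main}, so we obtain the following.
Here $N$ runs over the odd integers.

\begin{corollary}\label{cor}
Let $K$ be a hyperbolic link in a closed oriented three manifold, with the triangulation of Theorem \ref{main}.
\begin{enumerate}
\item There is one $h\ge0$, independent of $N$, such that
$$
\limsup_{N\to\infty}\frac{2\pi}N\log|\langle K\rangle_N^h|\ge\Vol(K).
$$
\item If $|\langle K\rangle_N^h|\le e^{o(N)}|\langle K\rangle_N|$ for each of the finitely many $h$ in Theorem \ref{main}, then
$$
\liminf_{N\to\infty}\frac{2\pi}N\log|\langle K\rangle_N|\ge\Vol(K).
$$
\end{enumerate}
\end{corollary}

The hypothesis in (2) is a weak statement of the same kind as the length conjecture of \cite{AGLR}, which predicts finite limits for ratios of this type.
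It is not proved here.
Outside $S^3$ it may well need a condition modulo $2$, in view of the exceptional framings in the table of \cite{Mu17} and the parity condition of \cite{BBA}.
Theorem \ref{main} itself has no such exception.

\end{document}
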